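# Bounds on the Time Scales for Escape from Free Energy Minima of a Dense Hard Sphere System

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rigorous bounds are derived for the time scales of activated rearrangements of hard spheres in three dimensions under local Monte Carlo dynamics. No approximate free energy functional is used. In any equilibrium state at fugacity $z\ge1$, the time until every cage in a given ball has been vacated has an exponential tail. Its scale is at most $Cz^K$, where $C$ and $K$ are independent of density and sample size. This time scale therefore cannot diverge below close packing. The time to empty a large ball obeys an Arrhenius law whose barrier at high pressure is the pressure times the volume of the ball. An arbitrary glassy packing of $N$ spheres, however deep, loses most of its cages in a time of order at most $z^KN^{2/3}$, up to logarithms, when placed in equilibrium surroundings.

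## I. INTRODUCTION

Whether the relaxation time of a dense liquid diverges before the liquid jams is an old question. In one class of theories the free energy has many aperiodic local minima, and the barriers between them grow without limit at an ideal glass transition [1,2]. In free volume theories, on the other hand, a rearrangement needs only a void of fixed size [3]. The time scale is then exponential in the pressure $P$ and is finite whenever $P$ is finite. Simulations cover too few decades to decide the matter.

Dasgupta and Valls [4] measured the time $\tau_1$ that a hard sphere system takes to leave a glassy minimum of the discretized Ramakrishnan–Yussouff functional [5]. They found that $\tau_1$ grows with the density $n^*=\rho_0\sigma^3$ and exceeds the length of their runs near $n^*=0.99$. A comparison of two sample sizes, at one density and for shallow minima, showed no growth with size. They left open whether the escape time can diverge in the thermodynamic limit, particularly for deep minima. Their later work found barriers consistent with a Vogel–Fulcher law [6], and particle simulations of mixtures have been fitted to a divergence at finite pressure [7].

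Rigorous information is scarce. Known bounds on the convergence of hard sphere algorithms apply at low density [8,9]. The closest result at high density is that of Osada [10], who proved that the self-diffusion constant of Brownian hard spheres is positive at every fugacity. This concerns long-time motion in equilibrium and does not bound the lifetime of a given structure. More is known for lattice gases, whose equilibrium states are product measures. In noncooperative kinetically constrained models, a finite cluster of vacancies can move through any configuration, which prevents arrest [11–13]. For the symmetric exclusion process, the waiting times for certain local patterns have exponential tails in sufficiently high dimension [14]. For dense hard spheres neither the equilibrium states nor their correlations are under mathematical control, and there are packings in which every particle is trapped by its neighbors [15].

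In this paper we address the question of Ref. [4] for the hard spheres themselves, rather than for the functional that approximates them. We prove that the escape time in every equilibrium state has an exponential tail whose scale is independent of sample size and at most exponential in $P$. We give a lower bound with the same leading behavior for large regions. We also bound the lifetime of an arbitrary glassy packing, and the time of transition between any two local packings. To our knowledge, no such bounds were available for dense hard spheres.

We borrow the idea of a mobile vacancy cluster from Refs. [11–13], the comparison of Dirichlet forms along paths from Ref. [16], and the averaging over paths to infinity from the theory of transient random walks [17]. Two ingredients are specific to the present problem. The first is a cavity that can cross any sphere packing and leave it exactly as it was. The second is a random stopping rule for rare empty regions. Together they make all information about equilibrium correlations unnecessary.

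Section II defines the model and proves the inequality on which everything else rests. The bounds on time scales are derived in Section III. Section IV compares them with earlier work and states their limitations.

## II. METHODS

We take the sphere diameter as the unit of length. Let $B(x,r)$ be the closed ball of radius $r$ about $x$, and $v(r)$ its volume. Let $K(r)\le(2r+1)^3$ be the largest number of sphere centers it can hold. The centers lie in $\Omega=B(0,3L)$, and an arbitrary configuration of spheres is frozen outside $\Omega$. A configuration $\omega$ is a finite set of centers. We write $\omega+x$ and $\omega-J$ for the addition of a center and the removal of a subset.

The equilibrium distribution $\mu$ is grand canonical, with local fugacity $\zeta(x)=ze^{-\beta U(x)}$, where $z\ge1$ and $|\beta U|\le u$. The plain hard sphere system has $u=0$. The field $U$ is included so that an aperiodic density profile may be pinned [18]. The only property of $\mu$ needed in the main argument is the standard identity [19]

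$$
\int\mu(d\omega)\sum_{J\subset\omega,\,|J|=k}G(\omega-J,J)=\int\mu(d\eta)\int dJ\,\chi_\eta(J)\prod_{x\in J}\zeta(x)\;G(\eta,J). \tag{2.1}
$$

Here $dJ=d^{3k}x/k!$, and $\chi_\eta(J)$ is 1 if $\eta+J$ is an allowed configuration and 0 otherwise.

The dynamics is the usual Metropolis algorithm with step size $0<\delta\le1$. At unit rate, each sphere attempts to move from its position $x$ to a uniformly chosen point $y\in B(x,\delta)$. An allowed move is accepted with probability $\min\{1,\zeta(y)/\zeta(x)\}$. The shell $|x|>L$ serves as a reservoir. In it, spheres are also removed at unit rate and inserted, where there is room, at rate $\zeta(x)dx$. The reservoir is a convenience that will be eliminated in Section III.

This process is reversible with respect to $\mu$. By Eq. (2.1), its Dirichlet form is $\mathcal E_f(\Omega)$, where $\mathcal E_f$ is the measure

$$
\begin{aligned}
\mathcal E_f(W)={}&\frac1{2v(\delta)}\int\mu(d\eta)\int_Wdx\int_{B(x,\delta)}dy\,\chi_\eta(x)\chi_\eta(y)\min\{\zeta(x),\zeta(y)\}\,[f(\eta+y)-f(\eta+x)]^2\\
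&+\int\mu(d\omega)\sum_{x\in\omega\cap W,\ |x|>L}[f(\omega-x)-f(\omega)]^2 .
\end{aligned}\tag{2.2}
$$

We write $\mu(f)$ for an equilibrium average and $\|f\|^2=\mu(f^2)$. Unless stated otherwise, probabilities refer to the process started from $\mu$.

Let $T(A)$ be the first time at which the configuration belongs to a set $A$. Suppose that $\lambda\|f\|^2\le\mathcal E_f(\Omega)$ for every $f$ that vanishes on $A$. The generator of the process killed on $A$ is then a bounded self-adjoint operator with spectrum at or below $-\lambda$, so that

$$
{\rm Prob}[T(A)>t]\le e^{-\lambda t}. \tag{2.3}
$$

In the other direction, suppose that the rate of leaving $A$ is at most $\gamma$. In equilibrium, entries and exits are equally frequent, so that

$$
{\rm Prob}[T(A)\le t]\le(1+\gamma t)\,\mu(A). \tag{2.4}
$$

We now define the escape time. Fix $R\ge4/\delta$ and put $K=K(R)$. Let $A_x$ be the set of configurations with no center in $B(x,R)$, and let $T_x=T(A_x)$. By the time $T_x$, every sphere initially within $R/2$ of $x$ has moved more than $R/2$. Thus $T_x$ bounds the escape time from any arrangement of cages near $x$, and also the escape time for any smaller choice of $R$.

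Throughout, $C$ denotes a positive constant that depends only on $\delta$ and $R$ and may change from line to line. We assume $L\ge L_0$, where $L_0$ also depends only on $\delta$ and $R$.

Glassy initial conditions are described by cages, as in Ref. [1]. Let $a_1,\dots,a_N$ be any points in $B(0,\ell)$, $1\le\ell\le L$, with mutual distances at least $1+2\epsilon$, where $0<\epsilon\le1/2$. The corresponding *basin* $\mathcal B$ consists of the configurations with exactly one center in each cage $B(a_i,\epsilon)$ and no other center in $B(0,\ell)$. To start in this basin means to start from $\mu(\cdot\,|\mathcal B)$.

For $u=0$, the excess free energy of the basin satisfies

$$
\beta\Delta F\equiv-\ln\mu(\mathcal B)\le K(\ell+2)\ln z+v(\ell+2)+3N\ln(1/\epsilon). \tag{2.5}
$$

To see this, condition on the spheres outside $B(0,\ell+2)$. The partition function of that ball is at most $z^{K(\ell+2)}e^{v(\ell+2)}$. The configurations with one center per cage and nothing else in the ball are always allowed, and they have weight $[zv(\epsilon)]^N\ge\epsilon^{3N}$.

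The rest of this section proves the following inequality. Let $X$ be any set of $m$ points in $B(0,L)$ with mutual distances at least 1, and let $A_X=\bigcup_{x\in X}A_x$. Then, for every $f$,

$$
\|f\|^2\le\tau_0\left[\frac{(1+\ln m)^\kappa}{m^{1/3}}\,\mathcal E_f(\Omega)+\mu(f^2 1_{A_X})\right],\qquad \tau_0=Cz^Ke^{(2K+2)u},\quad\kappa=6K+9 . \tag{2.6}
$$

The proof carries a cavity of $K$ vacancies to $X$ from far away. It has five steps.

*Step 1: detaching a sphere from the wall of a cavity.* Let $W\subset B(0,3L-2)$ be a ball of radius $\rho\ge1$, and let $B(c,a)\subset W$ with $a\ge4/\delta$. Suppose that $\eta$ has no center at distance less than $a$ from $c$. Let $x$ be a point with $|x-c|=a$ and $\chi_\eta(x)=1$, and put $\hat n=(x-c)/a$.

For $y\in\eta$, the condition $|y-c|\ge a$ reads $2a\,(y-x)\cdot\hat n\ge-|y-x|^2$. For $\delta/2\le s\le a$ we have $s/a\le s^2/2$, and therefore

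$$
|y-(x-s\hat n)|^2\ge\Big(1-\frac sa\Big)|y-x|^2+s^2\ge1+\frac{s^2}2\ge(1+b)^2,\qquad b=\frac{\delta^2}{20}. \tag{2.7}
$$

A sphere may thus be placed anywhere within $b$ of the segment from $x-(\delta/2)\hat n$ to $c$. Its neighbors in the wall can obstruct only the first $\delta/2$ of the way, and one Monte Carlo step covers that distance.

Mark at most $C\rho$ points on this segment, including both ends, with spacing at most $\delta/2$. Independently choose a uniform point within $b$ of each mark. This gives a sequence of allowed moves from $x$ to a uniform point of $B(c,b)$. Define

$$
D(\eta,x)=\int_{B(x,\delta)}dy\,\chi_\eta(x)\chi_\eta(y)\,[f(\eta+y)-f(\eta+x)]^2 .
$$

Apply the Cauchy–Schwarz inequality along the sequence and average over the chosen points. If $x'$ is a second point with the same properties as $x$, its sequence ends with the same distribution. Hence

$$
[f(\eta+x)-f(\eta+x')]^2\le C\rho^2\Big[D(\eta,x)+D(\eta,x')+\int_WD(\eta,y)\,dy\Big]. \tag{2.8}
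$$

*Step 2: moving the cavity.* Call $S\subset\omega$ a *nearest set* for $c$ if $|S|=K$ and no center outside $S$ is closer to $c$ than a center in $S$. Let $\Gamma$ be a segment, and suppose that every $c\in\Gamma$ is the center of a ball that lies in $W$ and holds at least $K$ centers of $\omega$. We claim that, for nearest sets $S$ and $S'$ of any two points of $\Gamma$,

$$
[f(\omega-S)-f(\omega-S')]^2\le C\rho^{3K+2}\,\Phi_W(\omega), \tag{2.9}
$$

where

$$
\Phi_W(\omega)=\sum_{J\subset\omega\cap W,\ |J|=K+1}\Big[\sum_{x\in J}D(\omega-J,x)+\int_WD(\omega-J,y)\,dy\Big].
$$

The points of $\Gamma$ for which a given set is nearest form a closed set, and finitely many such sets cover the connected set $\Gamma$. Moreover, two nearest sets for the same point differ only in equidistant centers, which can be exchanged one at a time. So $S$ and $S'$ are joined by a chain in which consecutive sets differ by one center and are nearest sets for a common point $c$. After loops are deleted, the chain has at most $(2\rho+1)^{3K}$ links.

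Consider one link. Let $J$ be the union of its two sets, and let $x,x'$ be the exchanged centers. Both lie at the same distance $a$ from $c$. The ball $B(c,a)$ lies in $W$ and holds the $K+1$ centers of $J$, so $a>R\ge4/\delta$. The configuration $\eta=\omega-J$ has no center closer than $a$ to $c$. Equation (2.8) therefore applies to the link. Each $J$ occurs in at most $K$ links, and the Cauchy–Schwarz inequality gives Eq. (2.9).

To average $\Phi_W$, we use Eq. (2.1) with $k=K+1$ and the bound $\int\mu(d\eta)\int_WD(\eta,x)\,dx\le2v(\delta)e^uz^{-1}\mathcal E_f(W)$, which follows from Eq. (2.2). The result is

$$
\mu(\Phi_W)\le Cz^Ke^{(K+2)u}\rho^{3K+3}\,\mathcal E_f(W). \tag{2.10}
$$

*Step 3: the stopping rule.* Step 2 is useless in regions that contain too few spheres. Such regions are rare, but they must be treated because Eq. (2.6) is to hold for every $f$. We use them as sources of the cavity.

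Fix $x\in X$ and a unit vector $\hat e$. Put $y_j=x+j\hat e$, and let $j_L\le3L+1$ be the first index with $|y_j|\ge2L$. Define

$$
M_j=K+\lceil2\log_2(j+2)\rceil,\qquad r_j=2(K+1)M_j,\qquad W_j=B(y_j,3r_j).
$$

For $L\ge L_0$, the balls $W_0,\dots,W_{j_L}$ lie in $B(0,3L-2)$, and the last one lies in the reservoir.

Draw $\omega$ from $\mu$, and let $\nu_j(\omega)$ be the number of its centers in $B(y_j,r_j)$. Visit $j=0,1,\dots,j_L$ in turn. On reaching $j$, stop with probability $q_j(\nu_j)$, where

$$
q_j(\nu)=\begin{cases}\min\{1,2^{K-\nu}\},&\nu\le M_j,\\ 0,&\nu>M_j.\end{cases}\tag{2.11}
$$

If there is no stop, put $\tilde\omega=\omega$.

If the stop is at $j$, consider $2M_j$ fixed disjoint open balls of radius $K+1$ placed along a diameter of $B(y_j,r_j)$. At least $M_j$ of them contain no center. Choose one of the empty balls uniformly, and call its center $c$. Choose $\xi$ uniformly among the sets of $K$ points in $B(c,K)$ with mutual distances at least 1. These sets have a positive measure $w$ that depends only on $K$. Put $\tilde\omega=\omega+\xi$. This is an allowed configuration, and $\xi$ is its nearest set for $c$.

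The purpose of the rule is that, for every $G\ge0$,

$$
\langle G(\tilde\omega)\rangle\le\big(1+2^{K+2}e^{Ku}/w\big)\,\mu(G), \tag{2.12}
$$

however long the ray may be.

To prove this, let $s_j(\omega)=\prod_{i<j}[1-q_i(\nu_i(\omega))]$ be the probability of reaching $j$. Each $q_i$ is nonincreasing, so $s_j(\tilde\omega-\xi)\le s_j(\tilde\omega)$. Given $\omega$ and a stop at $j$, the density of $\xi$ is at most $1/(M_jw)$. Given $\tilde\omega$ and $j$, there are at most $2M_j$ possibilities for $\xi$, since it is the content of one of the small balls. Equation (2.1), with $\prod_{y\in\xi}\zeta(y)\ge e^{-Ku}$, now gives

$$
\langle G(\tilde\omega)\rangle\le\mu(G)+\frac{2e^{Ku}}{w}\int\mu(d\omega)\,G(\omega)\sum_js_j(\omega)\,q_j\big(\nu_j(\omega)-K\big).
$$

By treating the cases $\nu\le M_j$ and $\nu>M_j$ separately, one finds

$$
q_j(\nu-K)\le2^K\big[q_j(\nu)+(j+2)^{-2}\big].
$$

Since $\sum_js_jq_j(\nu_j)\le1$ and $\sum_j(j+2)^{-2}<1$, Eq. (2.12) follows.

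*Step 4: transport along one ray.* Let $S_i$ be a nearest set of $\tilde\omega$ for $y_i$. If the index $i$ was passed without stopping, then $\nu_i(\tilde\omega)\ge\nu_i(\omega)>K$. For $i<j_L$, Step 2 then applies to $\tilde\omega$ on the segment $[y_i,y_{i+1}]$, with $W=W_i$.

If the stop was at $j$, then $\omega=\tilde\omega-\xi$. Every point of the segment $[y_j,c]$ is within $r_j$ of all of $\xi$, so Step 2 applies to this segment with $W=W_j$. We may therefore pass from $\omega$ to $\tilde\omega-S_j$, and from there to $\tilde\omega-S_0$.

If there was no stop, we first pass from $\omega$ to $\omega-S_{j_L}$ by $K$ removals in the reservoir, and then proceed in the same way. The square of the change in $f$ during the removals is at most

$$
\Psi(\omega)=K\sum_{J\subset\omega\cap W_{j_L},\ |J|<K}\ \ \sum_{y\in(\omega-J)\cap W_{j_L}}[f(\omega-J-y)-f(\omega-J)]^2 .
$$

By Eqs. (2.1) and (2.2), $\mu(\Psi)\le Cz^Ke^{Ku}r_{j_L}^{3K}\,\mathcal E_f(W_{j_L})$.

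In both cases we have

$$
|f(\omega)|\le|f(\tilde\omega-S_0)|+C\sum_{j=0}^{j_L}r_j^{3K/2+1}\,\Phi_{W_j}(\tilde\omega)^{1/2}+\Psi(\tilde\omega)^{1/2}. \tag{2.13}
$$

The ball $B(x,R)$ holds at most $K$ centers, so $\tilde\omega-S_0\in A_x$. Also $S_0\subset W_0$. The square of the first term on the right is therefore at most the sum of $(f^21_{A_x})(\tilde\omega-J)$ over all $K$-element subsets $J$ of $\tilde\omega\cap W_0$. By Eqs. (2.12) and (2.1), its mean is at most $Cz^Ke^{2Ku}\mu(f^21_{A_x})$.

We now take root mean squares in Eq. (2.13), and use the triangle inequality with Eqs. (2.12) and (2.10). This gives

$$
\|f\|\le Cz^{K/2}e^{(K+1)u}\Big[\mu(f^21_{A_x})^{1/2}+\sum_{j\ge0}r_j^{3K+3}\,\mathcal E_f(W_j)^{1/2}\Big]. \tag{2.14}
$$

*Step 5: averaging over rays.* Put $h=m^{1/3}$ and $g_j=\max\{j,h\}^2/r_j^3$. By the Cauchy–Schwarz inequality, the square of the sum in Eq. (2.14) is at most

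$$
\Big(\sum_j\frac{r_j^{6K+9}}{\max\{j,h\}^2}\Big)\Big(\sum_jg_j\,\mathcal E_f(W_j)\Big). \tag{2.15}
$$

Since $r_j\le C\ln(j+2)$, the first factor is at most $C(1+\ln m)^\kappa/h$. We average the second factor over $x$ uniform in $X$ and $\hat e$ uniform on the unit sphere. The average is at most $C\mathcal E_f(\Omega)$, provided that $\sum_jg_j\,{\rm Prob}[y\in W_j]\le C$ for every point $y$. We check this in two ranges.

For $j\le h$, fix $\hat e$. At most $K(3r_j)\le Cr_j^3$ choices of $x$ put $y$ in $W_j$. Each of these terms, of which there are at most $h+1$, is therefore at most $C/h$.

For $j>h$, fix $x$. The part of a sphere that lies inside a ball of radius $3r_j$ has area at most $4\pi(3r_j)^2$. The fraction of directions with $y\in W_j$ is thus at most $9r_j^2/j^2$, and the term is at most $9/r_j$. It vanishes unless $\big|j-|y-x|\big|\le3r_j$. Because $r_j$ grows logarithmically, the indices that satisfy this condition have comparable values of $r_j$, and there are at most $Cr_j$ of them. Their sum is bounded.

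This last estimate is where three dimensions are needed. Squaring Eq. (2.14) and averaging completes the proof of Eq. (2.6).

## III. RESULTS

Our main result follows by applying Eq. (2.6) to functions that vanish on $A_X$ and using Eq. (2.3). For every $z\ge1$, every $L\ge L_0$, every boundary condition and every pinning field,

$$
{\rm Prob}[\,T_x>t\ \text{for all }x\in X\,]\le\exp\left[-\frac{m^{1/3}\,t}{\tau_0(1+\ln m)^\kappa}\right]. \tag{3.1}
$$

In particular, for a single ball,

$$
{\rm Prob}[T_x>t]\le e^{-t/\tau_0},\qquad\langle T_x\rangle\le\tau_0=Cz^Ke^{(2K+2)u}. \tag{3.2}
$$

The bound contains neither the size of the sample nor the distance from $x$ to the reservoir.

We next show that the reservoir can be dispensed with. Divide space into cubic cells of side $1/2$, each of which holds at most one center. Attach to each cell a Poisson clock of unit rate, and let the sphere in the cell, if any, attempt a move when the clock rings. This generates the same dynamics. An attempt involves only centers within distance 3 of the cell, so it also defines the dynamics of the infinite closed system in the standard way [20].

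Take any infinite-volume Gibbs state with local fugacity $\zeta$. Given the spheres outside $\Omega$, the distribution inside is $\mu$. Run the closed system and the system with a reservoir from the same configuration, with the same clocks and random numbers.

The two can differ in a fixed ball before time $t$ only if a time-ordered chain of rings leads from the reservoir to that ball, with successive cells a bounded distance apart. For large $L$, such a chain has at least $k=\lfloor L/C\rfloor$ members, and it exists with probability at most $C(Ct)^k/k!$. This tends to zero as $L\to\infty$ at fixed $t$.

Equations (3.1) and (3.2) therefore hold for the infinite closed system in *every* Gibbs state, whether fluid, crystalline or aperiodic. The same argument applies to a periodic box of side greater than $6L+2$, with the particle number drawn from the grand canonical ensemble and conserved thereafter. There the tail bound in Eq. (3.2) holds up to an error $Ce^{-L/C}$ for $t\le L/C$. The bounds below carry over to the infinite system in the same way. From now on we put $u=0$.

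To express $\tau_0$ in terms of the density, let $n^*<\sqrt2$ be an equilibrium density at fugacity $z$. Let $\Delta=1-n^*/\sqrt2$ be the relative distance from close packing. An fcc lattice of density $\sqrt2(1-\Delta/2)$ has nearest neighbor distance at least $1+\Delta/6$. Confining one sphere to within $\Delta/12$ of each site gives a lower bound on the pressure. An upper bound follows because $\beta P$ is convex in $\ln z$, has slope $n^*$, and is at most 1 at $z=1$. Thus

$$
\sqrt2\,(1-\Delta/2)\ln\frac{z\Delta^3}{413}\le\beta P\le1+n^*\ln z. \tag{3.3}
$$

Arguments of this kind go back to Fisher [21]. Comparing the two sides gives $\ln z\le(6/\Delta)\ln(10/\Delta)$. The lower bound is valid with $\Delta$ replaced by any number in $(0,1]$, and the choice 1 gives $z\le413\,e^{\sqrt2\beta P}$. Consequently

$$
\langle T_x\rangle\le Ce^{\sqrt2K\beta P},\qquad\langle T_x\rangle\le C\exp\left[\frac{6K}{\Delta}\ln\frac{10}{\Delta}\right]. \tag{3.4}
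$$

The first bound has the form assumed in free volume theory. The second has the Vogel–Fulcher form, apart from a logarithm, with its singularity at close packing.

The activated growth of $T_x$ is real. For $B(x,R)\subset B(0,L)$ we have the two-sided bound

$$
C^{-1}z^{K(R-2)}\le\langle T_x\rangle\le Cz^{K(R)}. \tag{3.5}
$$

Only the lower bound remains to be shown. Let $\Xi$ be the partition function of $B(x,R-1)$. Any configuration of this ball can be added to any configuration in $A_x$, so $\mu(A_x)\le1/\Xi$. We have $\Xi\ge1+zv(3)>4$. We also have $\Xi\ge C^{-1}z^{K(R-2)}$, as one sees by slightly dilating an optimal packing of $B(x,R-2)$ and allowing small displacements.

The rate of leaving $A_x$ is at most $K(R+1)$. By Eq. (2.4), $T_x$ exceeds $\Xi/[4K(R+1)]$ with probability at least $1/2$. This proves Eq. (3.5).

By the theorem of Hales that no packing has density greater than $\sqrt2$ [22], $K(r)/v(r)\to\sqrt2$ as $r\to\infty$. Equation (3.3), with its lower bound used for arbitrary $\Delta$, shows that $\beta P/\ln z\to\sqrt2$ as $z\to\infty$. Hence

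$$
\frac{\ln\langle T_x\rangle}{\beta P\,v(R)}\longrightarrow1 \tag{3.6}
$$

when first $z\to\infty$ and then $R\to\infty$. Here the first limit may be taken as either an upper or a lower limit, and it is uniform in $L\ge L_0$. To leading order, the barrier is the work done against the pressure. The transport of vacancies through the dense surroundings adds nothing at this order.

We now consider initial states far from equilibrium, where the exponential tail in Eq. (3.1) becomes essential. Starting in a basin $\mathcal B$ multiplies the probability of any event by at most $e^{\beta\Delta F}$. In Eq. (3.1), this factor is offset by a time that is only *linear* in $\Delta F$.

Take any basin with $N\ge\ell^3$ cages, a condition met by every dense packing, and let $0<\theta\le1$. With probability at least $1-e^{-N}$, fewer than $\theta N$ of the balls $B(a_i,R)$ have not yet been emptied at the time

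$$
t=C\,z^K\,\theta^{-1/3}N^{2/3}(1+\ln N)^\kappa\,\ln(z/\epsilon). \tag{3.7}
$$

Indeed, Eq. (2.5) gives $\beta\Delta F\le CN\ln(z/\epsilon)$. If the statement fails, there is a set $X$ of $\lceil\theta N\rceil$ cage centers none of whose balls has been emptied. There are at most $2^N$ such sets. By Eq. (3.1), the probability of failure is at most

$$
2^Ne^{\beta\Delta F}\exp\left[-\frac{(\theta N)^{1/3}\,t}{\tau_0(1+\ln N)^\kappa}\right].
$$

This is less than $e^{-N}$ when the constant in Eq. (3.7) is large enough. The choice $\theta=1/N$ bounds the time by which every cage has been vacated.

Nothing has been assumed here about the structure or stability of the packing. It may be arbitrarily close to a jammed one, and $\epsilon$ enters only through a logarithm. The effective barrier $\ln t$ grows at most logarithmically with $N$.

Finally, we bound the time of transition to a prescribed minimum. Let $\mathcal B$ and $\mathcal B'$ be any two basins with the same $\ell$ and $\epsilon$, and take $R\ge\ell+5$. In this part, $C$ may also depend on $\epsilon$. We show that

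$$
{\rm Prob}\big[\,T(\mathcal B')>Cz^K\ln z\ \big|\ \mathcal B\,\big]\le C/z, \tag{3.8}
$$

uniformly in $L$.

Fix $r\ge R$ such that $B(0,r)$ contains $3K+2$ disjoint balls of radius 2, and take $L_0>r+4$. Let $Y$ be the set of configurations with fewer than $K$ centers in $B(0,r)$. On $Y$, at least $2K+2$ of the small balls are empty. Given everything outside it, each is empty with probability at most $1/[1+zv(1)]\le1/z$. Hence $\mu(Y)\le Cz^{-2K-2}$.

From any configuration in $A_0\setminus Y$, the basin $\mathcal B'$ can be reached by a bounded number of moves. There are at most $K$ cages. We fill them in order of increasing height, each time using the nearest sphere that has not yet been moved.

By Eq. (2.7), this sphere can travel radially inward to distance $\ell+3$ from the origin. It then travels along the sphere of that radius to the point vertically above its cage, and descends. During the descent, the line it follows stays at least $1+2\epsilon$ from the centers of the cages already filled. Every step therefore has a tolerance $\min\{b,\epsilon\}$.

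With probability at least $1/C$, independent of $z$, these are the only attempts made during one unit of time in the cells meeting $B(0,r+3)$. The configuration $\omega_1$ at time 1 is then in $\mathcal B'$. For any $f$ vanishing on $\mathcal B'\cup Y$, it follows that

$$
C^{-1}\mu(f^21_{A_0})\le\big\langle[f(\omega_1)-f(\omega_0)]^2\big\rangle\le2\,\mathcal E_f(\Omega).
$$

The second inequality is the spectral theorem together with $1-e^{-\lambda}\le\lambda$. Inserting this in Eq. (2.6) with $X=\{0\}$ gives $\|f\|^2\le Cz^K\mathcal E_f(\Omega)$. We apply Eq. (2.3) to $\mathcal B'\cup Y$, and Eq. (2.4) to $Y$ with $\gamma=K(r+1)$. This gives

$$
{\rm Prob}[T(\mathcal B')>t]\le e^{-t/(Cz^K)}+C(1+t)\,z^{-2K-2}.
$$

By Eq. (2.5), starting in $\mathcal B$ multiplies this by at most $Cz^K$. Taking $t$ to be a sufficiently large multiple of $z^K\ln z$ proves Eq. (3.8).

## IV. CONCLUSIONS AND DISCUSSION

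The central conclusion is Eq. (3.2). In every equilibrium state of hard spheres with $z\ge1$, the local escape time is bounded independently of sample size and grows at most exponentially with the pressure. Dasgupta and Valls [4] inferred size independence numerically, at one density and within an approximate functional. For the particle system it holds at all these densities, in the presence of any bounded pinning field, and in an ideal glass state should one exist. A sharp increase like the one they observed cannot develop into a divergence of this time scale below close packing.

Their question about deep minima is addressed by Eqs. (3.7) and (3.8). Any two packings of a bounded region are connected by a barrier of order $\ln z$. No glassy packing in equilibrium surroundings has a barrier for cage breaking that grows as a power of its size. These statements go beyond positivity of the diffusion constant [10] in three respects: they give the dependence on pressure, they control the whole tail of the waiting time, and they apply to initial states far from equilibrium.

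Several limitations should be kept in mind. The results concern the particle system, not the discretized functional, and the time units of the two models are not comparable. The exponent $K$ is at least several hundred, so the bounds do not locate the crossover near $n^*=0.99$. Since $K$ grows as $\delta^{-3}$, they do not extend to the Brownian limit. The proof also uses the fact that all spheres are identical, and so does not cover the mixtures of Ref. [7].

The lower bound in Eq. (3.5) applies to the emptying of a ball. The escape of a single sphere from its cage may be much faster. Like $\tau_1$, the times studied here are first passage times. They do not measure the decay of the average density profile, which in a crystal survives the exchange of all the particles.

For an unpinned glass, Eq. (3.7) still grows as $N^{2/3}$. This is the growth one would expect if vacancies must diffuse in from the surface. We have not shown that this factor can be removed for a glass with enough free volume of its own. That question and the extension to mixtures remain open.
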